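\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{\|#1\|_{*}}

\title[Total loss of regularity for focusing NLS]{Total loss of regularity for focusing supercritical Schr\"odinger equations in smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing Schr\"odinger equation with an odd mass-supercritical power on a smooth Riemannian manifold of bounded geometry. We construct smooth solutions whose data tend to zero in every Sobolev space below the scaling index, and which become unbounded, in times tending to zero, in $H^\rho$ for every $\rho>0$ and in $L^q$ for every $q>2$. These ranges of $\rho$ and $q$ are optimal. For energy-supercritical powers we deduce norm inflation in the energy space. The solutions follow a self-similar collapse of the Euler system with negative pressure. A space-time multiplier estimate justifies this Ansatz without any analyticity.
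\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^d,g)$ is a $\cC^\infty$ Riemannian manifold without boundary, of dimension $d\geq1$ and of bounded geometry: its injectivity radius is positive, and its curvature is bounded together with each covariant derivative. The Euclidean space and all compact manifolds are examples. Given an odd integer $p>1+4/d$, we are interested in the focusing equation
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_tu+\Delta_gu=-|u|^{p-1}u,\qquad (t,x)\in\R\times M,\\
&u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
We put $\|f\|_{H^s}=\|(1-\Delta_g)^{s/2}f\|_{L^2}$, and we refer to \cite[Ch.~7]{Tr} for Sobolev spaces on such manifolds. If $k>d/2$ is an integer, $H^k$ is an algebra. Hence \eqref{nls} has a unique maximal solution in $H^k$, which depends continuously on $u_0$ on compact subintervals of its lifespan, and which is smooth if $u_0\in H^\infty$. All the solutions below are of this kind. They preserve the $L^2$ norm and the energy $\int_M\big(\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}\big)$. The scaling index is
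\[
\sigma_c=\frac d2-\frac2{p-1}>0 .
\]

\subsection{Norm inflation in the energy space}
The size of a function in the energy space is measured by
\[
H^+(u)=\int_M\Big(\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\Big).
\]
Let $d\geq 3$ and $p>(d+2)/(d-2)$. For analytic metrics and either sign of the nonlinearity, L.~Thomann \cite{Th} showed that the flow is not uniformly continuous in this space. He found two sequences of data, bounded and asymptotic to each other for $H^+$, whose solutions separate by a fixed amount in $L^{p+1}$. For the focusing equation much more is true: the flow is unbounded on every neighbourhood of zero.

\begin{theo}\label{thm1}
Let $d\geq3$ and let $p>(d+2)/(d-2)$ be odd. One can find data $u_0^n\in\cC_0^\infty(M)$ and positive times $t_n\to0$ such that the solution $u^n$ of \eqref{nls} is smooth on $[0,t_n]$ and
\[
H^+(u_0^n)\longrightarrow0,\qquad \int_M|u^n(t_n)|^{p+1}\longrightarrow+\infty .
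\]
In addition, $u_0^n\to0$ in $H^{1+\nu}$ for all $\nu<\sigma_c-1$, and in $L^q$ for all $2\leq q<d(p-1)/2$.
\end{theo}

\subsection{Loss of regularity in Sobolev spaces}
Let $0<\sigma<\sigma_c$. M.~Christ, J.~Colliander and T.~Tao \cite{CCT} constructed data tending to $0$ in $H^\sigma(\R^d)$ whose solutions become unbounded in $H^\sigma$ in vanishing times. In analogy with G.~Lebeau's theorem for waves \cite{Le}, the inflation was later shown to occur in $H^\rho$ as soon as
\begin{equation}\label{old}
\rho>\frac{\sigma}{\frac{p-1}2\big(\frac d2-\sigma\big)} .
\end{equation}
For the defocusing equation this is due to R.~Carles \cite{Ca} when $p=3$, and to T.~Alazard and R.~Carles \cite{AC} in general, compact manifolds included. Thomann \cite{Th} proved it on $\R^d$ for both signs. On analytic manifolds he obtained it under the further condition $\rho>\sigma/2$. The exponent \eqref{old} is also that of the more recent work of R.~Carles and L.~Gassot \cite{CG}. It tends to $\sigma_c$ with $\sigma$, so the loss it describes disappears at the scaling index.

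Our main result is that the focusing equation loses all its regularity, however close $\sigma$ is to $\sigma_c$.

\begin{theo}\label{thm2}
Let $d\geq1$, let $p>1+4/d$ be odd, and let $m\in M$. One can find data $u_0^n\in\cC_0^\infty(M)$ and positive times $t_n\to0$ such that the solution $u^n$ of \eqref{nls} is smooth on $[0,t_n]$ and
\begin{align}
\|u_0^n\|_{H^\sigma}&\longrightarrow0&&\text{for all }\sigma<\sigma_c,\label{small}\\
\|u^n(t_n)\|_{H^\rho}&\longrightarrow+\infty&&\text{for all }\rho>0,\label{large}\\
\|u^n(t_n)\|_{L^q}&\longrightarrow+\infty&&\text{for all }q>2.\label{largeq}
\end{align}
Outside any neighbourhood of $m$, the data tend to $0$ uniformly with all their derivatives.
\end{theo}

Conservation of mass excludes $\rho=0$ and $q=2$. On $\R^d$ the value $\sigma=\sigma_c$ is excluded as well, since data that are small in $H^{\sigma_c}(\R^d)$ give global solutions that stay small in this space \cite{CW}.

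The same loss occurs near every datum. It also occurs for the regularisations of one generic datum.

\begin{theo}\label{thm3}
Let $p>1+4/d$ be odd and $0\leq\sigma<\sigma_c$.
\begin{enumerate}
\item[i)] Every $f\in H^\sigma(M)$ is the limit in $H^\sigma$ of data $u_0^n\in\cC_0^\infty(M)$ whose solutions are smooth up to times $t_n\to0$ and satisfy \eqref{large} and \eqref{largeq}.
\item[ii)] For every $f$ in a dense $G_\delta$ subset of $H^\sigma(M)$, there is a sequence $\eps_n\to0$ such that the solutions with data $e^{\eps_n\Delta}f$ have these same properties.
\end{enumerate}
\end{theo}

Statements of type ii), and the use of Baire's theorem to prove them, come from C.~Sun and N.~Tzvetkov \cite{ST}. For Schr\"odinger equations they were obtained with $\rho=\sigma$ in \cite{CaG}. A dense set of such data was found in \cite{CG} for the defocusing equation, with $\sigma\leq2$ and $\rho$ as in \eqref{old}.

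The virial identity gives blow-up in short time for some small data in $H^\sigma(\R^d)$, but this by itself says nothing about the norms below $\sigma_c$. On the other hand, a blow-up solution that concentrates a positive mass gives \eqref{small}--\eqref{largeq} on $\R^d$ by rescaling. The ring solutions of \cite{Ra,RS} for $p=5$, and of \cite{MRS,Zw} for $p<5$, are of this kind. So the Euclidean statement is not new for the exponents treated there. These solutions are built on a lower-dimensional ground state that is mass-critical or subcritical, which requires $p\leq5$. We know of no earlier result giving all $\rho>0$ when $p\geq7$, even on $\R^d$, or for any power on a general manifold.

Our results have three limitations. They concern the focusing sign only. For the defocusing sign, conservation of energy makes Theorem~\ref{thm1} false, and Theorem~\ref{thm2} too when $\sigma_c>1$, and we do not improve on \eqref{old}. Next, unlike the data of \cite{Th}, ours are not supported in shrinking balls: they have a small tail. Finally, we use sequences of solutions, and we do not construct one solution that collapses.

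The proof uses self-similar solutions of the Euler system with negative pressure whose density at the collapse time is $|x|^{-\theta}$, with $\theta<d$ as close to $d$ as we please. Quasi-classical collapses of this type were proposed on formal grounds by V.~Zakharov and E.~Kuznetsov \cite{ZK}, for $d=p=3$. Self-similar Euler flows were used rigorously for the defocusing equation by F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel \cite{MRRS}. With the focusing sign the Euler system is elliptic, and the Cauchy problem amplifies errors exponentially. This is why \cite{Th} works with analytic functions. We avoid the difficulty by not prescribing the datum. The generator of the self-similarity is a multiplier that gives a positive quadratic form for the linearised Schr\"odinger operator. The duality argument of local solvability theory \cite[Ch.~26]{Ho} then gives a right inverse with a polynomial bound.

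The paper is arranged as follows.
\begin{enumerate}
\item[1.] Section~\ref{SecWKB} constructs the Euler flow in $\R^d$, and then an approximate solution of \eqref{nls} in $M$.
\item[2.] Section~\ref{SecVal} produces an exact solution close to it.
\item[3.] Section~\ref{SecInst} fixes the scales and proves the three theorems.
\end{enumerate}
A classical elliptic lemma is recalled in the appendix.

\begin{nota}
We set $\ell=4/(p-1)$, so that $\ell\leq2$, $\ell<d$ and $\sigma_c=(d-\ell)/2$. In Sections~\ref{SecWKB} and~\ref{SecVal} we fix
\[
1<b<\frac d\ell,\qquad \gamma=1+b,\qquad \beta=\frac1\gamma<\frac12,\qquad \nu_0=\min\big(1,2(b-1)\big).
\]
We write $G(u)=|u|^{p-1}u$ and $\cN(u)=i\partial_tu+\Delta u+G(u)$. The constants implicit in $\lesssim$ and $\sim$ never depend on the three small parameters $\lambda,T,\delta$ introduced below. They may depend on everything else.
\end{nota}

\section{Self-similar geometric optics}\label{SecWKB}

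For real functions $a$ and $S$ we have $\cN(e^{a+iS})=(-E_1+iE_2)e^{a+iS}$, where
\begin{equation}\label{E}
\begin{aligned}
E_1&=\partial_tS+|\nabla S|^2-e^{(p-1)a}-\big(\Delta a+|\nabla a|^2\big),\\
E_2&=\partial_ta+2\nabla S\cdot\nabla a+\Delta S .
\end{aligned}
\end{equation}

\subsection{The Euclidean profile}
Let $\Omega=(]-\infty,0]\times\R^d)\setminus\{(0,0)\}$. Denote by $\cH^\mu$ the space of real functions that are smooth in $\Omega$, up to $t=0$, and satisfy
\[
F(s^\gamma t,sx)=s^\mu F(t,x)\qquad\text{for all }s>0 .
\]
The generator of these dilations is $Z_0=\gamma t\partial_t+x\cdot\partial_x$, and $Z_0F=\mu F$ for $F\in\cH^\mu$.

\subsubsection{A collapsing solution of the Euler system}

\begin{prop}\label{profile}
There exist $S_0\in\cH^{1-b}$ and a positive function $e^{a_0}\in\cH^{-\ell b/2}$ such that, in $\Omega$,
\begin{equation}\label{euler}
\partial_tS_0+|\nabla S_0|^2=e^{(p-1)a_0},\qquad \partial_ta_0+2\nabla S_0\cdot\nabla a_0+\Delta S_0=0 .
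\end{equation}
\end{prop}

\begin{proof}
We first solve the equations satisfied by $v=2\nabla S_0$ and $c=\big((p-1)e^{(p-1)a_0}\big)^{1/2}$, namely
\begin{equation}\label{vc}
\partial_tv+v\cdot\nabla v=\ell c\nabla c,\qquad \partial_tc+v\cdot\nabla c+\ell^{-1}c\dv v=0 .
\end{equation}
Put $\tau=-t$, $y=|x|\tau^{-\beta}$, $s=\log y$, and look for
\[
v=\frac x\tau V(s),\qquad c=\frac{|x|}\tau K(s).
\]
With $W=V+\beta$, the system \eqref{vc} becomes
\[
WV'-\ell KK'=\ell K^2-V(1+V),\qquad \ell^{-1}KV'+WK'=-K\big(1+(1+d/\ell)V\big).
\]
Set $\Pi(W)=(\beta-W)(1-\beta+W)$ and $W_0=\beta(1-\ell b/d)$. The assumption $b<d/\ell$ gives $0<W_0<\beta$. Solving for the derivatives, we find
\begin{equation}\label{ode}
W'=\frac{W\Pi(W)-dK^2(W-W_0)}{W^2+K^2},\qquad
\frac{K'}K=-1-\frac{dW(W-W_0)+\Pi(W)}{\ell(W^2+K^2)} .
\end{equation}

$\bullet$ \emph{Near $x=0$.} In the variables $W$ and $\Gamma=K^{-2}$, the system \eqref{ode} reads
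\[
W'=\frac{\Gamma W\Pi(W)-d(W-W_0)}{1+\Gamma W^2},\qquad
\Gamma'=2\Gamma+2\Gamma^2\,\frac{dW(W-W_0)+\Pi(W)}{\ell(1+\Gamma W^2)} .
\]
The point $(W_0,0)$ is a saddle, with eigenvalues $-d$ and $2$. Its unstable manifold is a smooth graph $W=w(\Gamma)$, with $w'(0)=W_0\Pi(W_0)/(d+2)>0$. We follow the branch $\Gamma>0$. On it, $2\,ds/d\Gamma-1/\Gamma$ is smooth up to $\Gamma=0$, so $y^2=e^{2s}$ is the product of $\Gamma$ and a smooth positive function of $\Gamma$. Hence $V$ and $yK$ are smooth functions of $y^2$ near $0$, and $yK$ is positive there. This shows that $v$ and $c=\tau^{\beta-1}yK$ are smooth across $x=0$ for $t<0$, with $c>0$.

$\bullet$ \emph{Continuation.} The branch starts in the strip $\{W_0<W<\beta,\ K>0\}$. We have $W'>0$ on the side $W=W_0$, and $W'<0$ on the side $W=\beta$. Inside the strip, $K'/K$ is bounded and at most $-1$. So the solution exists for all $s$, stays in the strip, and satisfies $K\lesssim e^{-s}$ for $s\geq0$. The first equation of \eqref{ode} then gives $|V|'\leq-c_0|V|+CK^2$ for $s\geq0$, with $c_0>0$. Thus $(V,K)\to(0,0)$ exponentially as $s\to+\infty$.

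$\bullet$ \emph{Near $t=0$.} At $(V,K)=(0,0)$ the vector field \eqref{ode} is smooth, and
\[
(V,K)'=-\gamma(V,K)+O(V^2+K^2),\qquad K'/K=-\gamma+O(|V|+K).
\]
Let $\zeta=e^{-\gamma s}=\tau|x|^{-\gamma}$ and $\xi=(V,K)/\zeta$. Since $|V|+K$ is integrable at $s=+\infty$, $\xi$ is bounded and $\xi_2$ has a positive limit as $\zeta\to0$. Moreover, $d\xi/d\zeta$ equals $-\gamma^{-1}\zeta^{-2}$ times the nonlinear part of the vector field at the point $\zeta\xi$. This is a smooth function of $(\zeta,\xi)$ up to $\zeta=0$, so $\xi$ extends smoothly to $\zeta=0$. Therefore $v=x|x|^{-\gamma}\xi_1(\zeta)$ and $c=|x|^{-b}\xi_2(\zeta)$ belong to $\cH^{-b}$, and $c>0$ in $\Omega$.

Finally, define $a_0$ from $c$. Since $v$ is radial, the first equation of \eqref{vc} says that the form
\[
\varpi=\big(e^{(p-1)a_0}-|v|^2/4\big)\,dt+\tfrac12\,v\cdot dx
\]
is closed. It is homogeneous of degree $1-b\neq0$. By Cartan's formula, $\varpi=dS_0$ with $S_0=\varpi(Z_0)/(1-b)\in\cH^{1-b}$. Together with the second equation of \eqref{vc}, this gives \eqref{euler}.
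\end{proof}

\subsubsection{The linearised Euler system}
Set $D=\partial_t+2\nabla S_0\cdot\nabla$ and $\kappa_0=(p-1)e^{(p-1)a_0}\in\cH^{-2b}$.

\begin{lemm}\label{lineuler}
Let $\nu\in\R$, $F_1\in\cH^{\nu-2b}$ and $F_2\in\cH^{\nu-\gamma}$. There exist $S_\nu\in\cH^{\nu+1-b}$ and $a_\nu\in\cH^\nu$ such that
\begin{equation}\label{lin}
DS_\nu-\kappa_0a_\nu=F_1,\qquad Da_\nu+2\nabla a_0\cdot\nabla S_\nu+\Delta S_\nu=F_2 .
\end{equation}
\end{lemm}

\begin{proof}
Take $a_\nu=\kappa_0^{-1}(DS_\nu-F_1)$. It remains to solve
\[
PS_\nu=F_2+D(\kappa_0^{-1}F_1),\qquad P=D\kappa_0^{-1}D+\Delta+2\nabla a_0\cdot\nabla .
\]
So it is enough to show that $P:\cH^\mu\to\cH^{\mu-2}$ is onto for every $\mu$. Since $\kappa_0>0$, the second order part of $P$ is positive definite in the variables $(t,x)$.

Let $\Sigma=\{t^2+|x|^2=1,\ t\leq0\}$. The map $(s,(t,x))\mapsto(s^\gamma t,sx)$ is a diffeomorphism from $]0,\infty[\times\Sigma$ onto $\Omega$. In these coordinates, $P(s^\mu\phi)=s^{\mu-2}P_\mu\phi$ for $\phi\in\cC^\infty(\Sigma)$, where $P_\mu$ has real coefficients that are smooth on the closed hemisphere $\Sigma$. The principal symbol of $P_\mu$ is the restriction of that of $P$ to the covectors vanishing on $\partial_s$. Hence $P_\mu$ is elliptic, and it is onto by Lemma~\ref{hemi}.
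\end{proof}

\subsection{The case of a smooth manifold}
Fix $m\in M$ and let $\lambda>0$ be small. \emph{From here to the end of Section~\ref{SecVal}, $M$ carries the metric $g_\lambda=\lambda^{-2}g$}, and all operators and norms refer to it. These metrics have uniformly bounded geometry. So the constants in the Sobolev, product and elliptic estimates do not depend on $\lambda$.

Let $x$ be normal coordinates for $g_\lambda$ at $m$, and let $|x|$ denote the distance to $m$. In the ball $|x|\leq3$, the coefficients of $g_\lambda$ are $g_{jk}(\lambda x)$, where the $g_{jk}$ are fixed smooth functions and $(g_{jk}(0))$ is the identity matrix. For $-1\leq t\leq0$ put
\[
R(t,x)=|t|^\beta+\min(|x|,1).
\]
We write $F=\cO(R^\mu)$ when $|\partial_t^j\nabla^nF|\lesssim R^{\mu-\gamma j-n}$ for all $j,n\in\N$. The elements of $\cH^\mu$ are $\cO(R^\mu)$ in $|x|\leq3$. For $|x|\geq1$ we have $R\sim1$, and the notation only means that each derivative is bounded.

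\begin{prop}\label{formal}
Let $J>0$. There exist smooth real functions $S$ and $a$ on $([-1,0]\times M)\setminus\{(0,m)\}$, vanishing for $|x|\geq3$, such that
\begin{equation}\label{close}
S=S_0+\cO(R^{1-b+\nu_0}),\qquad a=a_0+\cO(R^{\nu_0})\qquad\text{in }|x|\leq3,
\end{equation}
and such that $E_1=\cO(R^{J-2b})$ and $E_2=\cO(R^{J-\gamma})$.
\end{prop}

\begin{proof}
The set $\Lambda=\N+2(b-1)\N$ is locally finite and stable under addition, and its least positive element is $\nu_0$. In $|x|\leq3$ we take
\[
S=S_0+\sum_{\nu\in\Lambda,\ 0<\nu<J}S_\nu,\qquad a=a_0+\sum_{\nu\in\Lambda,\ 0<\nu<J}a_\nu,
\]
where $S_\nu$ and $a_\nu$ are polynomials in $\lambda$ with coefficients in $\cH^{\nu+1-b}$ and $\cH^\nu$ respectively. Insert this in \eqref{E}, and apply Taylor's formula to the coefficients of the metric and to $e^{(p-1)(a-a_0)}$. Up to remainders $\cO(R^{J-2b})$ and $\cO(R^{J-\gamma})$, the functions $E_1$ and $E_2$ are sums over $\nu\in\Lambda\cap[0,J[$ of terms $E_{1,\nu}\in\cH^{\nu-2b}$ and $E_{2,\nu}\in\cH^{\nu-\gamma}$, polynomial in $\lambda$.

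The expansion of $\Delta a+|\nabla a|^2$ begins at degree $-2=-2b+2(b-1)$, so this term raises the index $\nu$ by $2(b-1)$. A nonconstant Taylor term of the metric raises it by a positive integer. Consequently $E_{1,0}=E_{2,0}=0$ by \eqref{euler}. For $\nu>0$, the pair $(E_{1,\nu},E_{2,\nu})$ is the left-hand side of \eqref{lin} plus terms that involve only smaller indices. We cancel these pairs one after the other, applying Lemma~\ref{lineuler} to the coefficient of each power of $\lambda$.

Last, we multiply $S$ and $a$ by a cutoff equal to $1$ for $|x|\leq2$ and supported in $|x|<3$. This does not affect the estimates.
\end{proof}

Let $\Phi=e^{a+iS}$, which is defined on all of $M$. As $1<b$ and $\gamma<2b$, we have
\begin{equation}\label{Phi}
|\Phi|\sim R^{-\ell b/2},\qquad|\Phi|^{p-1}\sim R^{-2b},\qquad |\partial_t^j\nabla^n\Phi|\lesssim R^{-\ell b/2-2bj-bn}.
\end{equation}
We now truncate $\Phi$ and make the error small in powers of $t$. Let $\chi$ be a smooth nonincreasing function of $|x|$, equal to $1$ for $|x|\leq1$ and supported in $|x|<2$. Fix an odd integer $k\geq3$ with $k>d/2$, and an integer $N\geq d$.

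For Theorem~\ref{thm3} we also need a background $f\in\cC_0^\infty(M\setminus\{m\})$. Let $\tilde f(t)=\sum_{j\leq N}t^jf_j$ be the Taylor polynomial of the solution of \eqref{nls} with datum $f$, for the original metric $g$. The equation shows that every $f_j$ is supported in $\operatorname{supp}f$. Put $f_\lambda(t)=\lambda^{\ell/2}\tilde f(\lambda^2t)$. For small $\lambda$, this function vanishes in $|x|\leq3$, each of its derivatives is bounded, and
\begin{equation}\label{back}
\|\cN(f_\lambda)(t)\|_{H^k}\lesssim\lambda^{-d/2}|\lambda^2t|^N\leq|t|^N .
\end{equation}

\begin{prop}\label{approx}
Take $J=b(k+2N+3)$. There is a function $z$, supported in $|x|\leq2$, such that
\begin{equation}\label{z}
|\nabla^nz|+|\nabla^n\partial_tz|\lesssim R^{b(k+2-n)}\qquad(n\leq k+2),
\end{equation}
and such that $U=\chi\Phi+z+f_\lambda$ satisfies, for $-1\leq t<0$,
\begin{equation}\label{U}
\|\cN(U)(t)\|_{H^k}\lesssim|t|^N,\qquad |\nabla^nU|\lesssim R^{-\ell b/2-bn}\quad(n\leq k+2).
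\end{equation}
\end{prop}

\begin{proof}
Starting from $U_0=\chi\Phi$, define
\[
r_j=\cN(U_j),\qquad z_j(t)=i\int_0^tr_j(t')\,dt',\qquad U_{j+1}=U_j+z_j .
\]
All these functions are supported in $|x|\leq2$. With $k_j=k+2(N-j)$, we claim that for $0\leq j\leq N$,
\begin{equation}\label{rj}
|\nabla^nr_j|\lesssim|t|^jR^{b(k_j-n)}\qquad(n\leq k_j).
\end{equation}
For $j=0$ this follows from Proposition~\ref{formal}, \eqref{Phi} and the choice of $J$. Assume it up to some rank $j<N$. The exponent of $R$ in \eqref{rj} is nonnegative, and $R$ increases with $|t|$. Hence $|\nabla^nz_j|\lesssim|t|^{j+1}R^{b(k_j-n)}$ for $n\leq k_j$. In particular $|\nabla^nU_j|+|\nabla^nU_{j+1}|\lesssim R^{-\ell b/2-bn}$ for these $n$. Since $i\partial_tz_j=-r_j$,
\[
r_{j+1}=\Delta z_j+G(U_{j+1})-G(U_j).
\]
The last difference is a sum of products of $z_j$ or $\bar z_j$ with $p-1$ factors taken among $U_j$, $U_{j+1}$ and their conjugates. These factors cost $R^{-2b}$ in all, as does the Laplacian. This proves \eqref{rj} at rank $j+1$.

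Take $z=z_0+\dots+z_{N-1}$. Then \eqref{z} holds, because $k_j\geq k+2$ for $j<N$. The supports of $U_N$ and $f_\lambda$ are disjoint, so $\cN(U)=r_N+\cN(f_\lambda)$. Now \eqref{U} follows from \eqref{Phi}--\eqref{z} and \eqref{rj}.
\end{proof}

\section{Justification of the Ansatz}\label{SecVal}

Let $0<2\delta\leq T$ and $I=]-T,-\delta[$. In this section $\lambda$ and $T$ are smaller than a threshold that may depend on $N$. What matters is that the \emph{powers} of $\delta$ in the linear estimates do not depend on $N$.

We identify $\mathbb C$ with $\R^2$ and use the real scalar product $\langle\phi,\psi\rangle=\re\iint\phi\bar\psi$ on $I\times M$, with norm $\|\cdot\|$. We write $L^2H^s$ for $L^2(I;H^s)$, and we set $\mathcal D=\cC_0^\infty(I;H^\infty(M))$. Since $G$ is a gradient, $G'(U)$ is a field of symmetric $2\times2$ matrices. So the linearised operator
\[
L=i\partial_t+\Delta+G'(U)
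\]
is symmetric on $\mathcal D$.

\subsection{The multiplier estimate}

\begin{lemm}\label{key}
For all $\psi\in\mathcal D$, we have $\|\psi\|_{L^2H^1}\lesssim\delta^{-4}\|L\psi\|_{L^2H^1}$.
\end{lemm}

\begin{proof}
$\bullet$ \emph{Removing the phase.} Write $\psi=e^{iS}\phi$, $\phi=\phi_1+i\phi_2$ and $F=e^{-iS}L\psi$. For a real vector field $v$ on $M$, let $\mathcal T_v=v\cdot\nabla+\frac12\dv v$. This operator is antisymmetric, and $[\mathcal T_v,\mathcal T_{v'}]=\mathcal T_{[v,v']}$. Set
\[
v=2\nabla S,\qquad \cV=\Delta a+|\nabla a|^2,\qquad\kappa=(p-1)|\Phi|^{p-1}\sim R^{-2b}.
\]
We have $G'(\Phi)(e^{iS}\phi)=e^{iS}(|\Phi|^{p-1}\phi+\kappa\phi_1)$. By \eqref{E}, therefore,
\begin{equation}\label{F}
F=i(\partial_t+\mathcal T_v)\phi+\Delta\phi-\cV\phi+\kappa\phi_1+B\phi,
\end{equation}
where $B=-E_1+e^{-iS}\big(G'(U)-G'(\Phi)\big)e^{iS}$ is a field of symmetric matrices.

The matrix $B$ and its first derivatives in $(t,x)$ are bounded. This is clear for $|x|\geq1$, and for the term $E_1$. For $|x|\leq1$, the entries of $G'(U)-G'(\Phi)$ are sums of monomials of degree $p-1$ in $\Phi,\bar\Phi,z,\bar z$, each containing $z$ or $\bar z$. By \eqref{Phi} and \eqref{z} they are $\lesssim R^{bk}$. One derivative, falling on them or on $e^{\pm iS}$, costs at most $R^{-2b}$, and $k\geq2$.

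We introduce the quantities
\begin{align*}
Q&=\iint\big(|\nabla\phi|^2+\cV|\phi|^2+\kappa\phi_1^2\big)=\|\nabla\phi-\phi\nabla a\|^2+\|\sqrt\kappa\,\phi_1\|^2,\\
\tn\phi^2&=\|\nabla\phi\|^2+\|\sqrt\kappa\,\phi_1\|^2+\big\||t|^{-\beta}\phi\big\|^2,\\
\Xi&=\iint R^{\nu_0}\big(R^{-2b}\phi_1^2+R^{-2}|\phi|^2\big).
\end{align*}
Note that $\|\phi\|^2\lesssim\Xi\lesssim\tn\phi^2$, because $|t|^\beta\leq R\leq2$. Separating the regions $R\leq\eta$ and $R>\eta$, we get more precisely, uniformly in $0<\eta<1$,
\begin{equation}\label{Xi}
\Xi\lesssim\big(\eta^{\nu_0}+\eta^{-2b}T^{2\beta}\big)\tn\phi^2 .
\end{equation}

$\bullet$ \emph{The form $Q$ controls $\tn\phi$.} From \eqref{F},
\[
\frac12\frac d{dt}\int_M|\phi|^2=\int_M\kappa\phi_1\phi_2+\re\int_Mi(B\phi-F)\bar\phi .
\]
Multiply by $|t|^{1-2\beta}$ and integrate by parts on $I$. The left-hand side gives $(\frac12-\beta)\||t|^{-\beta}\phi\|^2$, and $\beta<\frac12$. On the right-hand side we use $|t|^{1-2\beta}\sqrt\kappa\lesssim|t|^{1-2\beta-b\beta}=|t|^{-\beta}$. Thus
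\[
\big\||t|^{-\beta}\phi\big\|\lesssim\|\sqrt\kappa\,\phi_1\|+T\big\||t|^{-\beta}\phi\big\|+\|F\| .
\]
For small $T$ the middle term is absorbed. Since $\|\sqrt\kappa\,\phi_1\|^2\leq Q$ and $|\cV|\lesssim R^{-2}\leq|t|^{-2\beta}$, we obtain
\begin{equation}\label{coer}
\tn\phi^2\lesssim Q+\|F\|^2 .
\end{equation}

$\bullet$ \emph{The multiplier.} Let
\[
Y=\chi\,x\cdot\partial_x,\qquad Z=\gamma t\partial_t+Y,\qquad X=\gamma t\partial_t+\mathcal T_Y .
\]
The adjoint of $X$ is $-X-\gamma$. So every symmetric operator $\mathcal K$ in \eqref{F} satisfies
\begin{equation}\label{comm}
\langle\mathcal K\phi,X\phi\rangle=\tfrac12\big\langle([\mathcal K,X]-\gamma\mathcal K)\phi,\phi\big\rangle .
\end{equation}
In $|x|\leq1$ we have $Z=Z_0$, and by \eqref{close} the functions $v,\cV,\kappa$ have homogeneous leading terms of degrees $-b,-2,-2b$. Consider the vector field $\mathbf e=[v,Y]-\gamma t\partial_tv-\gamma v$, whose components in $|x|\leq1$ are those of $-(Z_0+b)v$. We then have, on all of $M$,
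\begin{equation}\label{almost}
\mathbf e=\cO(R^{\nu_0-b}),\qquad(Z+2)\cV=\cO(R^{\nu_0-2}),\qquad(Z+2b)\kappa=\cO(R^{\nu_0-2b}).
\end{equation}

For $\mathcal K=i(\partial_t+\mathcal T_v)$ we find $[\mathcal K,X]-\gamma\mathcal K=i\mathcal T_{\mathbf e}$. Hence
\begin{equation}\label{t1}
|\langle\mathcal K\phi,X\phi\rangle|=\Big|\iint\phi_1\mathcal T_{\mathbf e}\phi_2\Big|
\lesssim\iint R^{\nu_0-b}|\phi_1|\Big(|\nabla\phi|+\frac{|\phi|}R\Big)\lesssim\Xi^{1/2}\tn\phi .
\end{equation}

For the Laplacian, integration by parts gives
\[
\langle\Delta\phi,X\phi\rangle=\frac\gamma2\|\nabla\phi\|^2-\re\iint\nabla Y(\nabla\phi,\nabla\bar\phi)+\frac14\iint(\Delta\dv Y)|\phi|^2 .
\]
The Euclidean Jacobian of $Y$ is $\chi\,\mathrm{Id}+\chi'\,x\otimes x/|x|\leq\mathrm{Id}$. On the support of $Y$, the metric $g_\lambda$ is $O(\lambda)$-close to the Euclidean one in $\cC^1$. As $\gamma/2-1=(b-1)/2$, we deduce
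\begin{equation}\label{t2}
\langle\Delta\phi,X\phi\rangle\geq\Big(\frac{b-1}2-C\lambda\Big)\|\nabla\phi\|^2-C\|\phi\|^2 .
\end{equation}

If $\mathcal K$ is a multiplication operator, then $[\mathcal K,X]-\gamma\mathcal K$ is multiplication by $-(Z+\gamma)\mathcal K$. By \eqref{comm} and \eqref{almost},
\begin{equation}\label{t3}
\langle-\cV\phi+\kappa\phi_1+B\phi,X\phi\rangle\geq\frac{\gamma-2}2\iint\cV|\phi|^2+\frac{2b-\gamma}2\iint\kappa\phi_1^2-C\,\Xi .
\end{equation}
Both coefficients in \eqref{t3} equal $(b-1)/2$, which is positive and is also the coefficient in \eqref{t2}. Adding \eqref{t1}, \eqref{t2} and \eqref{t3}, we arrive at
\begin{equation}\label{Qbound}
Q\lesssim|\langle F,X\phi\rangle|+\lambda\tn\phi^2+\Xi^{1/2}\tn\phi .
\end{equation}

$\bullet$ \emph{Conclusion.} Combine \eqref{Xi}, \eqref{coer} and \eqref{Qbound}. Choosing first $\eta$ small, and then $T$ and $\lambda$, we get
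\[
\tn\phi^2\lesssim\|F\|_{L^2H^1}\|X\phi\|_{L^2H^{-1}}+\|F\|^2 .
\]
On $I\times M$ we have $R^{-b}\leq\delta^{-1}$, so all the coefficients of \eqref{F} are $\lesssim\delta^{-2}$. Using \eqref{F} to express $\partial_t\phi$, we find $\|X\phi\|_{L^2H^{-1}}\lesssim\delta^{-2}\tn\phi+\|F\|$. Therefore
\[
\|\phi\|_{L^2H^1}\leq\tn\phi\lesssim\delta^{-2}\|F\|_{L^2H^1}.
\]
Multiplication by $e^{\pm iS}$ has norm $\lesssim\delta^{-1}$ on $H^1$, and the lemma follows.
\end{proof}

\subsection{A right inverse for the linearised operator}

\begin{lemm}\label{inverse}
There are a number $c_k>0$, depending only on $k$, and an $\R$-linear operator $\mathcal R$ on $\cC(\bar I;H^k)$, of norm $\lesssim\delta^{-c_k}$, such that $L\mathcal RF=F$ in $I\times M$ for all $F$.
\end{lemm}

\begin{proof}
We first transfer Lemma~\ref{key} to $H^{-k}$. Write $k=2j-1$ and set
\[
h=\delta^{k+8},\qquad A=(1-h^2\Delta)^j,\qquad\mathcal B=G'(U).
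\]
By \eqref{U}, $\|\mathcal B(t)\|_{W^{k+1,\infty}}\lesssim\delta^{-k-3}$ on $I$. Let $1\leq n\leq j$. The commutator $[\Delta^n,\mathcal B]$ is a differential operator of order $2n-1$, which maps $H^{2n-1}$ to $L^2$ with norm $\lesssim\delta^{-k-3}$. Being antisymmetric, it also maps $L^2$ to $H^{1-2n}$. By interpolation it maps $H^1$ to $H^{2-2n}$, with the same bound. By the spectral theorem, $A^{-1}$ maps $H^{2-2n}$ to $H^1$ with norm at most $h^{1-2n}$. Expanding $A$ in the commutator, we obtain
\[
\|A^{-1}[A,\mathcal B]\|_{H^1\to H^1}\lesssim h\delta^{-k-3}=\delta^5 .
\]
For $\psi\in\mathcal D$, the function $\tilde\psi=A^{-1}\psi$ belongs to $\mathcal D$, and
\[
L\tilde\psi=A^{-1}L\psi+A^{-1}[A,\mathcal B]\tilde\psi .
\]
Apply Lemma~\ref{key} to $\tilde\psi$. The last term is absorbed because $\delta$ is small. This gives
\begin{equation}\label{neg}
\|\psi\|_{L^2H^{-k}}\leq\|\tilde\psi\|_{L^2H^1}\lesssim\delta^{-4}\|A^{-1}L\psi\|_{L^2H^1}\leq\delta^{-4}h^{-2j}\|L\psi\|_{L^2H^{-k}} .
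\end{equation}

Now let $F\in L^2H^k$. By \eqref{neg}, the linear form $L\psi\mapsto\langle F,\psi\rangle$ is well defined and continuous on the subspace $L\mathcal D$ of the real Hilbert space $L^2H^{-k}$. Extend it by continuity to the closure, and by zero on the orthogonal complement. It is then represented by a function $w\in L^2H^k$, which depends linearly on $F$ and satisfies
\[
\langle w,L\psi\rangle=\langle F,\psi\rangle\quad(\psi\in\mathcal D),\qquad\|w\|_{L^2H^k}\lesssim\delta^{-4}h^{-2j}\|F\|_{L^2H^k}.
\]
As $L$ is symmetric, $(i\partial_t+\Delta)w=F-\mathcal Bw\in L^2H^k$. Hence $w\in\cC(\bar I;H^k)$. Averaging Duhamel's formula over the initial time, we get
\[
\sup_{\bar I}\|w\|_{H^k}\leq|I|^{-1/2}\|w\|_{L^2H^k}+\|F-\mathcal Bw\|_{L^1H^k}.
\]
Since $\delta\leq|I|\leq1$, the operator $\mathcal RF=w$ has the required bound.
\end{proof}

\subsection{The exact solution}

\begin{prop}\label{exact}
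Let $0<\alpha<1$, $T=\lambda^\alpha$ and $\delta=\lambda^{1/\alpha}$. Let $N\geq d$ satisfy $\alpha^2N\geq2c_k+k+4$. For all small $\lambda$, there exists $w\in\cC(\bar I;H^k)$ such that
\[
\cN(U+w)=0,\qquad\sup_{\bar I}\|w\|_{H^k}\leq\delta^{k}.
\]
\end{prop}

\begin{proof}
Let $\mathcal Q(w)=G(U+w)-G(U)-G'(U)w$. It suffices to find a fixed point of
\[
w\longmapsto-\mathcal R\big(\cN(U)+\mathcal Q(w)\big)
\]
in the closed ball of radius $\varrho=\delta^{c_k+k+3}$ of $\cC(\bar I;H^k)$. The polynomial $\mathcal Q$ contains only terms of degree at least two in $(w,\bar w)$. By \eqref{U}, its coefficients are $\lesssim\delta^{-k-2}$ in $W^{k,\infty}$. As $H^k$ is an algebra, the Lipschitz constant of the map on the ball is $\lesssim\delta^{-c_k-k-2}\varrho=\delta$. By \eqref{U} again, the image of $0$ has norm $\lesssim\delta^{-c_k}T^N=\delta^{\alpha^2N-c_k}\leq\delta\varrho$. For small $\lambda$, the map is therefore a contraction of the ball.
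\end{proof}

\section{The inflation argument}\label{SecInst}

We come back to the metric $g$. The three theorems will follow from the next statement.

\begin{prop}\label{step}
Let $f\in\cC_0^\infty(M\setminus\{m\})$, $0\leq\sigma<\sigma_c$, $2<q<\infty$, and let $n\geq1$ be an integer. There exist $u_0\in\cC_0^\infty(M)$ and $0<t_*<1/n$ such that the solution of \eqref{nls} is smooth on $[0,t_*]$ and
\[
\|u_0-f\|_{H^\sigma}<\frac1n,\qquad\|u_0-f\|_{\cC^n(M\setminus B(m,1/n))}<\frac1n,\qquad\|u(t_*)\|_{L^q}>n .
\]
\end{prop}

\begin{proof}
We choose the parameters in the following order. Since $q>2$ and $\ell<d$, there is $b\in]1,d/\ell[$ such that
\[
\mu:=\beta\Big(\frac{\ell b}2-\frac dq\Big)>0 .
\]
Take an odd integer $k\geq3$ with $k>n+d/2$. Then take $\alpha\in]0,1[$ so small that
\begin{equation}\label{alpha}
\alpha(k+1)<\sigma_c-\sigma,\qquad\frac\mu\alpha>\frac dq .
\end{equation}
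Finally let $N,T,\delta,w$ be as in Proposition~\ref{exact}, and let $\lambda\to0$. As $\Delta_{g_\lambda}=\lambda^2\Delta_g$, the function
\[
u^\lambda(t)=\lambda^{-\ell/2}(U+w)(\lambda^{-2}t-T)
\]
is an $H^k$ solution of \eqref{nls} in $(M,g)$ on $[0,t_\lambda]$, where $t_\lambda=\lambda^2(T-\delta)\to0$.

$\bullet$ \emph{The datum.} We have
\[
u^\lambda(0)-f=\lambda^{-\ell/2}(\chi\Phi+z)(-T)+\lambda^{-\ell/2}w(-T)+\big(\tilde f(-\lambda^2T)-f\big).
\]
For $0\leq s\leq k$, the spectral theorem gives
\[
\|\lambda^{-\ell/2}F\|_{H^s(M,g)}\leq\lambda^{\sigma_c-s}\|F\|_{H^k(M,g_\lambda)} .
\]
By \eqref{U}, $\|(\chi\Phi+z)(-T)\|_{H^k(M,g_\lambda)}\lesssim T^{-k-1}$. So the first term is $\lesssim\lambda^{\sigma_c-\sigma-\alpha(k+1)}$ in $H^\sigma$, and this tends to $0$ by \eqref{alpha}. This term is supported in the ball of radius $2\lambda$ around $m$. The second term is at most $\lambda^{\sigma_c-k}\delta^k\leq\lambda^{\sigma_c}$ in $H^k$, and the third also tends to $0$ in $H^k$. Recall that $H^k$ embeds in $H^\sigma$ and in $\cC^n$.

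$\bullet$ \emph{The final time.} At $t=-\delta$ and for $|x|\leq\delta^\beta$ we have $R\sim\delta^\beta$ and $f_\lambda=0$, while $z$ and $w$ are bounded. By \eqref{Phi}, $|U+w|\gtrsim\delta^{-\beta\ell b/2}$ on this ball. Its volume for $g$ is $\sim(\lambda\delta^\beta)^d$. Hence
\[
\|u^\lambda(t_\lambda)\|_{L^q}\gtrsim\lambda^{d/q-\ell/2}\,\delta^{-\mu}\geq\lambda^{d/q-\mu/\alpha}\longrightarrow+\infty .
\]

For one small $\lambda$, the three strict inequalities thus hold for $u^\lambda$, with $t_*=t_\lambda$. By continuous dependence in $H^k\subset L^q$, the solution still exists on $[0,t_*]$ and satisfies them if $u^\lambda(0)$ is replaced by a function $u_0\in\cC_0^\infty(M)$ close enough to it in $H^k$. This last solution is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Apply Proposition~\ref{step} with $f=0$, $\sigma=(1-1/n)\sigma_c$ and $q=q_n=2+1/n$. This gives data $u_0^n$ and times $t_n<1/n$, and it proves \eqref{small} and the last assertion of the theorem. Let $q>2$. As soon as $q_n\leq q$, H\"older's inequality and the conservation of mass give
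\begin{equation}\label{holder}
n<\|u^n(t_n)\|_{L^{q_n}}\leq\max\big(\|u_0^n\|_{L^2},\|u^n(t_n)\|_{L^q}\big).
\end{equation}
The data are bounded in $L^2$, so \eqref{largeq} follows. For every $\rho>0$, the space $H^\rho$ embeds in $L^q$ for some $q>2$, and this proves \eqref{large}.\qed

\subsection{Proof of Theorem \ref{thm1}}
Take the sequence of Theorem~\ref{thm2}. By \eqref{small} and the Sobolev embedding, $u_0^n\to0$ in $L^q$ for $2\leq q<2d/(d-2\sigma_c)=d(p-1)/2$. The condition $p>(d+2)/(d-2)$ is equivalent to $\sigma_c>1$, and also to $p+1<d(p-1)/2$. Hence $H^+(u_0^n)\to0$. It remains to use \eqref{largeq} with $q=p+1$.\qed

\subsection{Proof of Theorem \ref{thm3}}
The space $\cC_0^\infty(M\setminus\{m\})$ is dense in $H^\sigma$. Indeed, cutting a test function off in a ball of radius $r$ changes it by $O(r^{d/2-\sigma})$ in $H^\sigma$, and $\sigma<d/2$. Let $\mathcal G_n$ be the set of data in $H^\infty$ whose solution exists up to some time $t\in]0,1/n[$ at which $\|u(t)\|_{L^{q_n}}>n$. By Proposition~\ref{step}, $\mathcal G_n\cap\cC_0^\infty(M)$ is dense in $H^\sigma$. Together with \eqref{holder}, this proves i).

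For ii), fix an integer $k>d/2$. By continuous dependence, $\mathcal G_n$ is open in $H^\infty$ for the $H^k$ norm. Define
\[
\mathcal U_n=\big\{f\in H^\sigma:\ e^{\eps\Delta}f\in\mathcal G_n\text{ for some }0<\eps<1/n\big\}.
\]
This set is open, because $e^{\eps\Delta}$ is continuous from $H^\sigma$ to $H^k$. It contains $\mathcal G_n$, because $e^{\eps\Delta}f\to f$ in $H^k$ for $f\in H^\infty$. By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set. Its elements have the stated property, again by \eqref{holder}.\qed

\appendix
\section{Elliptic equations on a hemisphere}

The following classical fact was used in Lemma~\ref{lineuler}. No boundary condition is imposed in it.

\begin{lemm}\label{hemi}
Let $\Sigma$ be a closed hemisphere of $\mathbb S^d$, $d\geq1$. Let $P$ be a second order operator with real coefficients in $\cC^\infty(\Sigma)$, whose second order part is positive definite. Then $P:\cC^\infty(\Sigma)\to\cC^\infty(\Sigma)$ is onto.
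\end{lemm}

\begin{proof}
Extend the coefficients smoothly to a neighbourhood of $\Sigma$, and join them to those of the Laplacian by a partition of unity. This gives an elliptic operator $\tilde P$ on $\mathbb S^d$. The kernel $\mathcal E$ of its adjoint is a finite-dimensional space of smooth functions. By the Fredholm alternative, $\tilde P(\cC^\infty(\mathbb S^d))$ consists of the smooth functions orthogonal to $\mathcal E$.

Aronszajn's theorem \cite{Ar} states that, on a connected manifold, a solution of a homogeneous second order elliptic equation with smooth real coefficients is zero if it vanishes on a nonempty open set. So no nonzero element of $\mathcal E$ vanishes on $\mathbb S^d\setminus\Sigma$. It follows that integration against functions of $\cC_0^\infty(\mathbb S^d\setminus\Sigma)$ produces every linear form on $\mathcal E$. Given $F\in\cC^\infty(\Sigma)$, we can therefore choose a smooth extension $\tilde F$ orthogonal to $\mathcal E$. We solve $\tilde P\phi=\tilde F$ and restrict $\phi$ to $\Sigma$.
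\end{proof}

\end{document}
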